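# Multi-Relevance at Finite Order: The Polynomial Degree of a Mixture of Large Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mixture of large systems can carry several renormalization group flows at once. Kline and Palmer called this multi-relevance, and argued from a vertex expansion that their $\phi^4$ mixture has no good polynomial truncation once its basins coalesce. We ask which polynomial Hamiltonians reproduce such a mixture in total variation as the number of variables grows. We prove that degree twelve always suffices, for any fixed number of components and in every phase, and that twelve cannot be lowered. For two components with equal parameters, degree eight suffices. For any two massive components, the minimal degree is eight, ten or twelve, and it is eight exactly when one explicit number vanishes. For such a pair every sextic Hamiltonian fails. It continues to fail after any linear coarse-graining, including principal component analysis, from which the latent state can still be recovered.

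---

Renormalization group (RG) ideas are increasingly applied to data, with principal components standing in for Fourier modes [1,2]. These applications usually start from a polynomial Hamiltonian, whose terms can be sorted by relevance. An unobserved categorical variable seems to rule this out, because summing over it produces the logarithm of a sum of exponentials.

Kline and Palmer [3] studied the problem in a mixture of two nonlocal $\phi^4$ models with randomly oriented collective bases. When the centers coincide, their vertex expansion gives a $\phi^6$ theory with three relevant couplings, although the mixture has four. They concluded that no good polynomial truncation is available, and that principal component analysis (PCA) can oversimplify for the same reason. Their argument uses power counting about one expansion point. It leaves open whether the failure belongs to that expansion, to sextic Hamiltonians, or to all polynomials. Here we decide between these possibilities.

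Polynomial energies have long been used to model multimodal densities in one dimension [4–6], where the degree is increased to gain accuracy. In high dimension, Ref. [7] approximates the score of a Gaussian mixture by piecewise polynomials. In the opposite direction, mean-field Gibbs measures are known to be close to mixtures of product measures [8,9]. We know of no earlier determination of the minimal degree for a high-dimensional mixture. Our construction borrows an idea from generalized canonical ensembles [10], in which a nonlinear function of macroscopic observables is added to the energy to select the equilibrium states.

Let $\phi\in\mathbb R^N$, fix the number $M$ of components, and set

$$
H_z(\phi)=\tfrac12\,\phi\cdot(K_z+r_z)\phi+\frac{g_z}{4N}|\phi|^4,\qquad p=\sum_{z=1}^M w_z\,p_z . \tag{1}
$$

Here $p_z\propto e^{-H_z}$ is normalized and the weights $w_z>0$ are fixed. Either $g_z>0$, or $g_z=0<r_z$. The eigenvalues of $K_z$ are deterministic and lie in $[0,1]$, and their empirical law converges to a law $\rho_z$ that is not a point mass. The eigenbases $V_z$ are independent and Haar distributed on $O(N)$.

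The coalesced model of Ref. [3], with spectral exponent $\alpha$ and cutoff $\Lambda=N^{1/\alpha}$, takes this form after rescaling, with $r=u_2/\Lambda$ and $g=u_4\Lambda^{\alpha-2}/6$. Fixing the weights amounts to adding a constant to each $H_z$. For $M=2$ we use the labels $A,B$. The *twin model* has equal spectra, couplings and weights.

Write $\tau=N^{-1}\mathrm{Tr}$. Let $m_z$ be the unique solution, with $K_z+m_z>0$, of the usual gap equation $m_z=r_z+g_z\tau[(K_z+m_z)^{-1}]$ [11]. Put

$$
C_z=(K_z+m_z)^{-1},\qquad q_z=\tau C_z,\qquad \kappa_z=\tau C_z^{-1}.
$$

If $\gamma_z$ is the centered Gaussian density with covariance $C_z$, completing the square gives the exact identity

$$
p_z=\frac{\gamma_z\,e^{-U_z^2}}{Z_z},\qquad U_z=\tfrac12\sqrt{g_z/N}\,\big(|\phi|^2-Nq_z\big). \tag{2}
$$

We call a component *massive* if $g_z=0$ or $r_z+g_z\int\lambda^{-1}d\rho_z>0$. In that case $m_z$ has a positive limit. This covers the disordered phase, arbitrarily close to the critical point, and includes the couplings of Fig. 1 in Ref. [3].

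Let $\varepsilon_N(d)$ be the infimum of the total variation distance between $p$ and a probability density $e^{-Q}$, over all polynomials $Q$ of degree at most $d$. No symmetry or bound on the coefficients is imposed. We say that degree $d$ *suffices* if $\varepsilon_N(d)\to0$ in probability, and *fails* if $\liminf\varepsilon_N(d)>0$ almost surely. The least degree that suffices is $d_*$. It is even, because $e^{-Q}$ is not integrable when $Q$ has odd degree.

**Theorem 1.** *The following hold in every phase, including the critical and ordered ones.*

*(i) For every fixed $M$, degree twelve suffices.*

*(ii) For the twin model, degree eight suffices. With $\Delta=(H_B-H_A)/2$ and $\bar\Delta=N(\kappa_Aq_A-1)/4$, one can take*

$$
Q=\frac{H_A+H_B}{2}-\frac{3\Delta^2}{4\bar\Delta}+\frac{\Delta^4}{8\bar\Delta^3}+N^{3/2}\Psi+\text{const}. \tag{3}
$$

*Here $\Psi$ is a sum of boundedly many fourth powers of quadratic polynomials, and $N^{3/2}\Psi\to0$ in probability under $p$.*

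Total variation cannot increase under coarse-graining, whether linear or not. A single polynomial theory therefore agrees with the mixture at all scales at once.

Equation (3) also shows what goes wrong with the vertex expansion. Up to a constant, the exact twin Hamiltonian is $(H_A+H_B)/2-\log\cosh\Delta$. Its Taylor series converges only for $|\Delta|<\pi/2$, whereas typical states have $\Delta\approx\pm\bar\Delta$, which is of order $N$. Equation (3) matches the energy to second order at those two values. The term $\Psi$ serves only to exclude spurious minima.

For two massive components we can also prove matching lower bounds. By asymptotic freeness [12], the spectral law of $C_A^{-1}C_B$ converges almost surely to a deterministic law $\nu$. Define

$$
C_t=(1-t)C_A+tC_B,\qquad \sigma(t)=\tfrac12\int\log(1-t+ty)\,d\nu(y),
$$

with $\sigma(t)=-\infty$ if $1-t+ty$ is negative somewhere on the support of $\nu$. Let $a_z=g_z(q_A-q_B)^2/2$, taken here in the limit $N\to\infty$. Let $\theta$ be the polynomial of degree at most five with

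$$
\theta=\sigma\ \text{ and }\ \theta'=\sigma'\ \text{ at }t=0,1,\qquad \theta''(0)=a_A,\qquad\theta''(1)=a_B .
$$

Its coefficient of $t^5$ is $6[\sigma(1)-\sigma(0)]-3[\sigma'(0)+\sigma'(1)]+(a_B-a_A)/2$, that is,

$$
\beta=\frac32\int\Big(2\log y-y+\frac1y\Big)d\nu(y)+\frac{a_B-a_A}{2}. \tag{4}
$$

The first term is three times the difference between the two relative entropies, per variable, of $\gamma_A$ and $\gamma_B$.

**Theorem 2.** *For two massive components, degree six fails and $d_*\in\{8,10,12\}$. Moreover:*

*(i) If $\beta=0$, then $d_*=8$. If $\beta\ne0$, then degree eight fails.*

*(ii) If $\beta\neq0$ and $\theta(t)>\sigma(t)$ for all $t\ne0,1$, then $d_*=10$.*

*(iii) If $\theta(t)<\sigma(t)$ at some $t$ for which $C_t$ is almost surely uniformly positive definite for large $N$, then degree ten fails and $d_*=12$.*

All three values occur. The massive twin model has $d_*=8$. Slightly detuning its masses gives $d_*=10$. Taking $m_A>m_B+1$ and $g_B\le g_A$ gives $d_*=12$, so Theorem 1(i) is optimal.

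The lower bounds come from averaging $Q$ over a Gaussian of covariance $C_t$. The average is a polynomial in $t$ of at most half the degree of $Q$. Agreement with the two components fixes its value, slope and curvature at $t=0$ and $t=1$, and no cubic meets these six conditions. The same obstruction survives coarse-graining.

**Theorem 3.** *Take two massive components and any surjective linear maps $\Pi_N:\mathbb R^N\to\mathbb R^{n_N}$, which may depend on the $K_z$. Suppose the latent state can be inferred from $\Pi_N\phi$ with error tending to zero. Then the law of $\Pi_N\phi$ stays at a total variation distance bounded away from zero from all densities $e^{-Q}$ with $\deg Q\le6$.*

This applies to PCA, to the Hessian basis used in Ref. [3], and to every other linear basis, with any number of retained modes. Either the latent state is no longer reliably recoverable, or no sextic Hamiltonian describes the retained variables.

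In summary, the failure of the sextic description found in Ref. [3] is real, and no choice of couplings repairs it. It does not extend to all polynomials, since interactions of order twelve can replace any fixed number of latent states. Our results concern Hamiltonians, bare or coarse-grained, and we do not claim that a truncated Wetterich flow closes at these orders. The lower bounds are proved only for massive components. In borderline cases with $\beta\ne0$ covered by neither (ii) nor (iii), we do not decide between ten and twelve. All proofs are in the Supplemental Material.

# Supplemental Material

## A. Concentration in all phases

The letters $c$ and $C$ denote positive constants independent of $N$. In Sections A–D, statements involving the $V_z$ hold with probability tending to one. We write $E_z=-\log(w_zp_z)$ and use four standard facts [13–15].

- **(F1)** A polynomial $R$ of degree $k$ in Gaussian variables satisfies $\|R\|_4\le3^{k/2}\|R\|_2$.
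- **(F2)** Let $\delta_T=\phi\cdot T\phi/N-\tau(TC_z)$. If $\|C_z^{1/2}TC_z^{1/2}\|\le C$, then $\mathbb E_{\gamma_z}e^{cN\min(\delta_T^2,1)}\le2$.
- **(F3)** If $e$ is a uniform unit vector and $T$ is traceless with $\|T\|\le C$, then $\mathbb E\,e^{cN(e\cdot Te)^2}\le2$.
- **(F4)** If $h$ is an $L$-Lipschitz function of a standard Gaussian vector and $\Phi$ is the normal distribution function, then $\Phi^{-1}(\mathbb P[h\le s+1])\ge\Phi^{-1}(\mathbb P[h\le s])+1/L$.

The gap equation gives $-1<m_z\le\max(1,r_z+g_z)$. Hence $\|C_z^{-1}\|$, $q_z$ and $|\tau\log C_z|$ are bounded in every phase. If $\lambda_i$ are the eigenvalues of $K_z$, then

$$
\kappa_zq_z-1=\frac1{2N^2}\sum_{i,j}\frac{(\lambda_i-\lambda_j)^2}{(\lambda_i+m_z)(\lambda_j+m_z)}\ge c. \tag{5}
$$

We also have

$$
cN^{-1/2}\le Z_z\le1,\qquad\text{and } Z_z\ge c\text{ for a massive component}. \tag{6}
$$

The massive case is Jensen's inequality. In general, (F1) shows that each sign of the centered quadratic form $|\phi|^2-Nq_z$ has $\gamma_z$-probability at least $c$. In standard Gaussian coordinates, $|\phi|$ is $\sqrt{Nq_z}$-Lipschitz. By (F4), the shell $0\le|\phi|-\sqrt{Nq_z}\le1$ has probability at least $cN^{-1/2}$. Since $U_z$ is bounded on this shell, (6) follows.

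Call a symmetric matrix $T$ of bounded norm *admissible* if, for each $z$, at least one of the following holds: $T=I$; the norm of $C_z^{1/2}TC_z^{1/2}$ is bounded; or $T$ is independent of $V_z$.

**Lemma 1.** *For a fixed finite list of admissible matrices, the vector $\delta=(\delta_T)$ satisfies*

$$
\mathbb E_{p_z}e^{cN\min(|\delta|^2,1)}\le N .
$$

*For a massive component, $N$ on the right can be replaced by $C$. If $T$ is independent of $V_z$, then $\tau(TC_z)=q_z\tau T+O(\sqrt{\log N/N})$.*

*Proof.* By Hölder's inequality it is enough to treat one matrix. When (F2) applies, it gives the bound $2/Z_z$. This covers every $T$ for a massive component. For $T=I$ and $g_z>0$, Eq. (2) gives $\mathbb E_{p_z}e^{Ng_z\delta_I^2/4}=1/Z_z$.

In the remaining case put $T_0=T-(\tau T)I$ and $e=\phi/|\phi|$. Then

$$
\delta_T=(\tau T)\delta_I+\frac{|\phi|^2}{N}\,e\cdot T_0e-\tau(T_0C_z).
$$

Treating $|\delta_I|>1$ and $|\delta_I|\le1$ separately, we obtain

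$$
\min(\delta_T^2,1)\le C\big[\delta_I^2+(e\cdot T_0e)^2+\tau(T_0C_z)^2\big].
$$

After averaging over $V_z$, the vector $e$ is uniform. The number $\tau(T_0C_z)/q_z$ is a convex combination of the values of the same quadratic form at the eigenvectors of $C_z$, each of which is uniform. By (F3), Jensen's and Hölder's inequalities, and (6), the averaged exponential moment is at most $C\sqrt N$. Markov's inequality over $V_z$ proves the first claim. The same bound on $\tau(T_0C_z)$ proves the last. ∎

## B. Building a Hamiltonian from collective coordinates

Define the collective coordinates

$$
x=(x_0,\dots,x_M)=\frac1N\big(|\phi|^2,\ \phi\cdot C_1^{-1}\phi,\ \dots,\ \phi\cdot C_M^{-1}\phi\big),
$$

and let $x^z$ be their mean under $\gamma_z$. By (2), $E_z=Ne_z(x)$, where $e_z$ is a quadratic polynomial with bounded coefficients.

By (5) and Lemma 1, the functional $\kappa_zx_0-x_z$ is at least $c$ at $x^z$ and is $o(1)$ at the other vertices $x^{z'}$. The vertices are therefore affinely independent, uniformly in $N$. We can write

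$$
x=\sum_zt_zx^z+v,\qquad\sum_zt_z=1,
$$

with $v$ orthogonal to their affine hull. This change of coordinates and its inverse are uniformly bounded.

Consider the line through two vertices, labeled $A$ and $B$, with parameter $t=t_B$. Let $y_i$ be the eigenvalues of $C_A^{-1}C_B$, and set

$$
\sigma_N(t)=\frac1{2N}\log\det(2\pi eC_t)=\sigma_N(0)+\frac1{2N}\sum_i\log(1-t+ty_i).
$$

Let $\ell_0,\ell_1$ be the tangents to $\sigma_N$ at $0,1$. On this line, Eq. (2) gives

$$
e_A=\ell_0(t)+\tfrac12a_At^2+o(1),\qquad e_B=\ell_1(t)+\tfrac12a_B(1-t)^2+o(1). \tag{7}
$$

The $o(1)$ terms are the constants $N^{-1}\log(Z_z/w_z)$.

For $T>0$, comparison with a Gaussian integral bounds a volume:

$$
\frac1N\log\mathrm{Vol}\Big\{\frac{\phi\cdot T\phi}N\le\tau(TC_t)+\epsilon\Big\}\le\sigma_T(t)+\frac\epsilon2,\qquad
\sigma_T(t):=\frac{\tau(TC_t)-\tau\log T+\log2\pi}{2}. \tag{8}
$$

The function $\sigma_T$ is affine. For $T=C_u^{-1}$ it is the tangent to $\sigma_N$ at $u$.

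Given a finite admissible list containing $I$ and all the $C_z^{-1}$, define

$$
v_T=\frac{\phi\cdot T\phi}N-\sum_zt_z\,\tau(TC_z),\qquad
\Psi=\sum_Tv_T^4+\sum_{z<z'<z''}(t_zt_{z'}t_{z''})^2 .
$$

The components of $v$ are among the $v_T$. In $\phi$, the degree of $\Psi$ is at most eight for $M=2$ and at most twelve in general.

**Proposition 2.** *Let $\Theta(x)$ be polynomials of bounded degree with bounded coefficients. Assume:*

*(a) Near each $x^z$,*
$$|\Theta-e_z|\le C|x-x^z|^3+\eta_N|x-x^z|^2+o(1/N),$$
*where either $\eta_N=0$, or $\eta_N\to0$ and all components are massive.*

*(b) For some list and some constant $L$, we have $\Theta+L\Psi\ge c|x|-C$ for all $\phi$.*

*(c) On each line, for every compact set of values of $t$ avoiding $0$ and $1$, there are $c>0$ and a fixed finite list of admissible $T>0$ such that $\Theta(t)\ge c+\min_T\sigma_T(t)$ on that set.*

*Then, after a finite enlargement of the list, $Q=N\Theta+N^{3/2}\Psi$ satisfies $\int|e^{-Q}-p|\to0$. The same holds with $(1+x_0)\Psi$ in place of $\Psi$ throughout.*

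*Proof.* Let $c_1$ be the constant of Lemma 1 for the coordinates $x$. Choose disjoint balls $G_z$ of fixed radius, less than one, about the $x^z$, on which

$$
|\Theta-e_z|\le\tfrac12c_1|x-x^z|^2+o(1/N).
$$

This choice does not depend on the list.

*Inside the balls.* Under $p_z$, Lemma 1 shows that $x-x^z$ and all the $v_T$ are $O(\sqrt{\log N/N})$ in probability. They are $O(N^{-1/2})$ in probability for a massive component. Each triple product in $\Psi$ has at least two factors of this size. Hence $N^{3/2}\Psi\to0$ and $Q-E_z\to0$ in $p_z$-probability.

The variables $e^{E_z-Q}\mathbf 1_{G_z}\le e^{N|\Theta-e_z|}\mathbf 1_{G_z}$ are uniformly integrable under $p_z$. In the massive case they are bounded in $L^2$, by Lemma 1. If $\eta_N=0$, they are bounded on $|x-x^z|\le N^{-2/5}$, and the rest of $G_z$ contributes at most $CNe^{-c_1N^{1/5}/2}$. Thus

$$
\int_{G_z}|e^{-Q}-w_zp_z|\to0,\qquad p_z(G_z)\to1 .
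$$

*Outside the balls.* It remains to show that $e^{-Q}$ has vanishing mass there. By (b),

$$
Q\ge N(c|x|-C)+N(\sqrt N-L)\Psi ,
$$

and this survives enlarging the list. Also $\int e^{-cN|x|/2}d\phi=e^{O(N)}$, because $N|x|\ge|\phi|^2$. The region $|x|>R$, for a large fixed $R$, and the region $\Psi>N^{-1/4}$ therefore contribute $o(1)$.

In what remains, $x$ is within $o(1)$ of a point $t$ on one of the lines, and $t$ lies in a fixed compact set avoiding $0$ and $1$. Add the matrices supplied by (c) to the list. Then $\phi\cdot T\phi/N=\tau(TC_t)+o(1)$ for each of them. Cut the compact set into finitely many short intervals, and on each use the matrix that attains the minimum in (c) at one of its points. All the functions involved are uniformly Lipschitz, so (8) bounds the contribution of each interval by $e^{-cN/2}$.

The factor $1+x_0$ is at least one and is bounded in probability, so it affects no step. ∎

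In particular $\int e^{-Q}\to1$, so normalizing $Q$ costs nothing. Two observations simplify the hypotheses.

**Checking (c).** Condition (c) holds if the restriction of $\Theta$ to each line exceeds

$$
\ell_0\ \text{ on }(-\infty,0),\qquad\sigma_N\ \text{ on }(0,1),\qquad\ell_1\ \text{ on }(1,\infty), \tag{9}
$$

with a margin bounded below on compact subsets of these intervals for large $N$. Outside $[0,1]$, use $T=C_A^{-1}$ and $C_B^{-1}$. Inside, use $T=C_u^{-1}$ for $u$ in a fine fixed grid, which is enough because $|\sigma_N''(t)|\le\min(t,1-t)^{-2}$. These matrices are admissible: they are at most $C_A^{-1}/(1-u)$, at most $C_B^{-1}/u$, and independent of the other eigenbases.

**Checking (a).** It is enough to match the $e_z$ on the affine hull $v=0$. Write

$$
e_z(t,v)=e_z(t,0)+v\cdot b_z(t)+v\cdot S_zv ,
$$

where $b_z$ is affine. In a homogeneous form of degree $k$ in $(t_z)$, the Taylor coefficients through order $j$ at vertex $z$ correspond bijectively to the coefficients of the monomials divisible by $t_z^{k-j}$. For $k>2j$, these sets of monomials are disjoint for different $z$. Hence there is a vector-valued cubic form $b(t)$ that agrees with $b_z$ to first order at each vertex $z$. Adding

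$$
v\cdot b(t)+\sum_zt_z\,v\cdot S_zv \tag{10}
$$

extends a second-order match on the hull to all $x$. The added terms have degree at most four.

## C. Degree twelve

The construction rests on an elementary inequality.

**Lemma 3.** *For each $y>0$ there is a polynomial $P_y(t)$ of degree at most six, with coefficients $O(y+1/y)$, that has the following properties. Let $L_0,L_1$ be the tangents to $\log(1-t+ty)$ at $t=0,1$.*

*(i) $P_y-L_j=O((t-j)^3)$ at $t=j$, for $j=0,1$.*

*(ii) $P_y\ge L_0$ for $t\le0$, and $P_y\ge L_1$ for $t\ge1$.*

*(iii) For $0\le t\le1$,*
$$P_y(t)-\log(1-t+ty)\ge\tfrac25t^2(1-t)^2\big(1-\min(y,1/y)\big)^2.$$

*Proof.* Setting $P_y(t)=\log y+P_{1/y}(1-t)$ for $y<1$ reduces the claim to $y\ge1$. Put $s=1-t$ and $\xi=y-1\ge0$. Define $P_1=0$ and

$$
\partial_yP_y=t+\frac{t^3\xi}{y^2}\Big[(t-2)+\xi\,(4t^3-15t^2+20t-10)\Big]. \tag{11}
$$

The coefficients in (11) are bounded, so those of $P_y$ are $O(y)$. Since $\partial_yL_0=t$ and the bracket is negative for $t\le0$, this gives (i) and (ii) at $t=0$.

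Now put

$$
W=1+t\xi,\qquad F=1+2(1-2t)s\xi+(1+4t)s^2\xi^2 .
$$

Comparing powers of $\xi$ shows that $y^2+tW\,[\,\cdots]=s^2F$, where $[\,\cdots]$ is the bracket in (11). Together with $\partial_yL_1=(y-s)/y^2$, this yields

$$
\partial_y(P_y-\log W)=\frac{t^2s^2\xi F}{y^2W},\qquad
\partial_y(P_y-L_1)=\frac{s^2\xi\,(t^2F-1)}{y^2W}.
$$

For $t\ge1$ we have $F\ge1$, with equality at $t=1$. The second identity then gives (i) and (ii) at $t=1$.

For $0\le t\le\frac12$ we have $F\ge1$. For $\frac12\le t\le1$, minimizing over $s\xi$ gives $F\ge1-(2t-1)^2/(1+4t)\ge\frac45$. Also $W\le y$ on $[0,1]$. Integrating the first identity, with $\int_1^y(u-1)u^{-3}du=\frac12(1-1/y)^2$, proves (iii). ∎

For each pair of components, $N^{-1}\sum_i(y_i+1/y_i)$ is bounded, because $\|C_z^{-1}\|$ and $q_z$ are. We also need

$$
\frac1N\sum_i\big(1-\min(y_i,1/y_i)\big)^2\ge c. \tag{12}
$$

To see this, write $C_A^{-1}=\sum u_iu_i^\top$ and $C_B^{-1}=\sum y_i^{-1}u_iu_i^\top$. Let $X$ have columns $\max(1,y_i^{-1/2})u_i$. Then $XX^\top\le C_A^{-1}+C_B^{-1}$ is bounded, and

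$$
C_A^{-1}-C_B^{-1}=X\,\mathrm{diag}\big(\pm(1-\min(y_i,1/y_i))\big)X^\top .
$$

By (F3), $\tau(K_AK_B)-\tau K_A\,\tau K_B\to0$. The squared Frobenius norm of the left side is therefore at least $N(\mathrm{Var}\,\rho_A+\mathrm{Var}\,\rho_B-o(1))$, which proves (12).

**Proof of Theorem 1(i).** On each line take

$$
\theta_N(t)=\sigma_N(0)+\frac1{2N}\sum_iP_{y_i}(t)+\tfrac12t^2(1-t)^2\big[a_A(1-t)^2+a_Bt^2\big]+c_0\,t^3(t-1)^3 .
$$

Add a quintic with $o(1)$ coefficients to absorb the constants in (7). By Lemma 3(i), $\theta_N$ then agrees exactly with $e_A$ and $e_B$ to second order at $0$ and $1$.

By Lemma 3(iii) and (12), a sufficiently small fixed $c_0>0$ gives $\theta_N-\sigma_N\ge ct^2(1-t)^2-o(1)$ on $[0,1]$. Outside $[0,1]$, Lemma 3(ii) and the positive term $c_0t^3(t-1)^3$ give the rest of (9). Lemma 3(ii) also forces the coefficient of $t^6$ in $P_y$ to be nonnegative, so that of $\theta_N$ is at least $c_0$.

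Now build a homogeneous sextic form in $(t_z)$. Choose the monomials divisible by $t_z^4$ to match $e_z(t,0)$ to second order at vertex $z$. On the line $zz'$, the result differs from the chosen $\theta_N$ by a multiple of $t_z^3t_{z'}^3$. Use that monomial to remove the difference. It affects no other line and none of the second-order matches. Adding (10) gives $\Theta$, which satisfies (a) with $\eta_N=0$, and (c).

For (b), consider the terms of degree six on the hull, as a function of a unit direction. They are at least $c$ along the lines, and hence at least $c/2$ in a fixed neighborhood of those directions. On all other directions, the sum of squared triple products is bounded below. For large $L$, therefore,

$$
\Theta(t,0)+L\sum(t_zt_{z'}t_{z''})^2\ge c|t|^6-C .
$$

Young's inequality absorbs (10) into $\frac c2|t|^6+\frac L2\sum v_T^4+C$ once $L$ is large. So (b) holds, and Proposition 2 gives a Hamiltonian of degree twelve. ∎

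## D. Degrees eight and ten

Let $M=2$ and $J=\sigma_N'(0)-\sigma_N'(1)$. By (5) and Lemma 1,

$$
2J=\kappa_Aq_B+\kappa_Bq_A-2+o(1)\ge2\sqrt{\kappa_Aq_A\kappa_Bq_B}-2+o(1)\ge c. \tag{13}
$$

**Lemma 4.** *Let $\Theta$ be a quartic in $x$ with bounded coefficients. Suppose its restriction $\theta_N$ to the line has the values, slopes and curvatures of (7) at $0$ and $1$, up to $o(1)$. Then (b) and (c) hold.*

*Proof.* Let $k_4$ be the coefficient of $t^4$. Integrating the quadratic $\theta_N''$ over $[0,1]$ gives

$$
k_4=\frac J2+\frac{a_A+a_B}4+o(1)\ge c. \tag{14}
$$

Every monomial of degree four other than $t^4$ contains a factor of $v$, so Young's inequality gives (b).

Since $\sigma_N''''\le0$, the remainder formula for cubic Hermite interpolation gives $\theta_N-\sigma_N\ge k_4t^2(1-t)^2-o(1)$ on $[0,1]$. On compact sets outside $[0,1]$, the bound $0\le a_z\le4k_4$ gives

$$
\theta_N''=a_A(1-t)+a_Bt+12k_4t(t-1)+o(1)\ge8k_4t(t-1)-o(1).
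$$

Integrating twice from the nearer endpoint completes (9). ∎

**Proof of Theorem 1(ii).** In the twin model, $\Delta=(E_B-E_A)/2$ is linear in $x$. By Lemma 1, it equals $\pm\bar\Delta+O(\sqrt{N\log N})$ at the two vertices. Set

$$
N\Theta=\frac{E_A+E_B}2-\frac{3\bar\Delta}8-\frac{3\Delta^2}{4\bar\Delta}+\frac{\Delta^4}{8\bar\Delta^3}.
$$

With $u=\Delta/\bar\Delta$,

$$
N\Theta-E_A=\tfrac18\bar\Delta\,(u-1)^3(u+3),
$$

and the same identity holds for $E_B$ with $u$ replaced by $-u$. This proves (a) with $\eta_N=0$, and also the hypothesis of Lemma 4. Proposition 2 gives (3). ∎

For the rest of this section both components are massive. Let $\theta_N$ be the quintic that agrees exactly with (7) to second order at $0$ and $1$. Its leading coefficient is $\beta_N\to\beta$, and $\theta_N-\sigma_N(0)\to\theta$ coefficientwise.

**Degree eight suffices if $\beta=0$.** Subtract $\beta_Nt^2(1-t)^2(t-\frac12)$ from $\theta_N$ and add (10). The result is a quartic that satisfies (a) with $\eta_N=O(|\beta_N|)$. Lemma 4 and Proposition 2 apply.

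**Degree ten suffices under the hypothesis of Theorem 2(ii).** Let $\Theta$ be $\theta_N$ plus (10), so that (a) holds. We use the penalty $(1+x_0)\Psi$, which has degree ten in $\phi$. Work in coordinates in which $C_A=I$ and $C_B=\mathrm{diag}(y_i)$. All bounded symmetric matrices are admissible.

For (c), take $T=\mathrm{diag}(1/h(y_i))$ with $h(y)=(1-u+uy)_++\epsilon$. Then

$$
\sigma_T(t)-\sigma_N(0)\to\frac12\int\Big[\log h+\frac{1-t+ty}{h}-1\Big]d\nu .
$$

At $t=u$, the upper limit of this expression as $\epsilon\downarrow0$ is at most $\sigma(u)$, by monotone convergence. This includes the case $\sigma(u)=-\infty$. Since $\theta(u)>\sigma(u)$, some $\epsilon$ gives a positive margin in a neighborhood of $u$. Compactness gives a finite list.

For (b), exchange $A$ and $B$ if necessary so that $\beta>0$. Then $\theta\to-\infty$ as $t\to-\infty$. The law $\nu$ must charge $(1,\infty)$, since otherwise $\sigma\ge0$ for $t<0$, contradicting $\theta>\sigma$.

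Choose a continuous $h\ge0$, supported in $(1,\infty)$, with $\int h\,d\nu>0$. Add $T=\mathrm{diag}(h(y_i))$ to the list. For $t<0$ we have $\tau(TC_t)\le C-c|t|$, while $\phi\cdot T\phi\ge0$. Hence $v_T\ge c|t|-C$. Also $1+x_0\ge c|t|$, because $|x|\le Cx_0$. Thus $(1+x_0)\Psi\ge c|t|^5-C$ for $t<0$.

For $t>0$, the term $\beta_Nt^5$ is itself confining. Finally, (10) is $O(1+t^4+|v|^4)$. This proves (b) for large $L$, and Proposition 2 applies.

## E. Lower bounds

The next lemma is stated in any dimension, so that it can be reused after coarse-graining.

**Lemma 5.** *Let $\gamma_A,\gamma_B$ be sequences of centered Gaussians with covariances $C_A,C_B$. Suppose the eigenvalues $y_i$ of $C_A^{-1}C_B$ lie in a fixed compact subset of $(0,\infty)$, and that $S=\sum(y_i-1)^2\to\infty$. Let $p_z\propto\gamma_ze^{-U_z^2}$, where $U_z=\phi\cdot T_z\phi-\mathrm{Tr}\,T_zC_z$ has bounded variance under $\gamma_z$.*

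*Suppose $Q$ has bounded degree and $e^{-Q}-w_Ap_A-w_Bp_B\to0$ in $L^1$. Put*

$$
D=C_B-C_A,\qquad f(t)=\mathbb E_{\mathcal N(0,C_t)}Q,\qquad\Sigma(t)=\tfrac12\log\det(2\pi eC_t).
$$

*Then $f$ is a polynomial of degree at most $\frac12\deg Q$. At $t=0$ with $z=A$, and at $t=1$ with $z=B$,*

$$
f=\Sigma+O(1),\qquad f'=\Sigma'+O(\sqrt S),\qquad f''=2(\mathrm{Tr}\,T_zD)^2+o(S). \tag{15}
$$

*In particular, $\deg Q\le6$ cannot hold along any subsequence.*

*Proof.* The bound on the degree of $f$ is Wick's theorem. By symmetry we treat only $t=0$, in coordinates where $C_A=I$. Then $\|D\|\le C$, $\|D\|_F^2=S$ and $\|T_A\|_F\le C$.

Jensen's inequality gives $p_z\le C\gamma_z$. Moreover,

$$
e^{-CS}\le\int\sqrt{\gamma_A\gamma_B}=\prod_i\Big(\frac{2\sqrt{y_i}}{1+y_i}\Big)^{1/2}\le e^{-cS}. \tag{16}
$$

So $p_B/p_A\to0$ in $p_A$-probability. Together with the $L^1$ convergence, this shows that the polynomial $R=Q+\log(w_Ap_A)$ tends to zero in $p_A$-probability.

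For any event $G$ and any $L$,

$$
\gamma_A(G)\le e^{L^2}p_A(G)+\gamma_A(|U_A|>L). \tag{17}
$$

Hence $R\to0$ in $\gamma_A$-probability as well. If $\deg R\le k$, then (F1) and the Paley–Zygmund inequality give $\gamma_A(|R|\ge\frac12\|R\|_2)\ge\frac9{16}9^{-k}$. It follows that $\|R\|_{L^2(\gamma_A)}\to0$.

The Hermite expansion of $R$ gives $\|\mathbb E_{\gamma_A}\nabla^kR\|_F\le\sqrt{k!}\,\|R\|_2$. Therefore

$$
\Big|\partial_t^j\,\mathbb E_{\mathcal N(0,C_t)}R\,\Big|_{t=0}
=\Big|\mathbb E_{\gamma_A}\Big(\tfrac12\sum_{a,b}D_{ab}\partial_a\partial_b\Big)^jR\Big|
\le\sqrt{(2j)!}\;S^{j/2}\|R\|_2=o(S^{j/2}).
$$

The other part of $Q$ can be averaged exactly:

$$
\mathbb E_{\mathcal N(0,C_t)}[-\log(w_Ap_A)]=\Sigma(0)+t\Sigma'(0)+t^2(\mathrm{Tr}\,T_AD)^2+2\,\mathrm{Tr}(T_AC_t)^2+\text{const}.
$$

The last two terms form a quadratic in $t$ with bounded coefficients. This proves (15).

If $\deg Q\le6$, then $f''$ is affine, so

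$$
f'(1)-f'(0)=\tfrac12[f''(0)+f''(1)]\ge-o(S).
$$

But (15) also gives

$$
f'(1)-f'(0)=-\tfrac12\sum_i\frac{(y_i-1)^2}{y_i}+O(\sqrt S)\le-cS,
$$

which is a contradiction. ∎

**Completion of the proof of Theorem 2.** For two massive components the $y_i$ lie in a fixed compact subset of $(0,\infty)$. Almost surely, $S/N\to\int(y-1)^2d\nu$, which is positive by (13). If $\liminf\varepsilon_N(d)=0$, Lemma 5 applies along a subsequence, with $T_z=\frac12\sqrt{g_z/N}\,I$ and $2(\mathrm{Tr}\,T_zD)^2=Na_z$. Thus degree six fails.

For $d\le10$, the six conditions (15) determine $f$, and $(f-\Sigma(0))/N\to\theta$ coefficientwise. If $d=8$, then $f$ is quartic, which forces $\beta=0$.

If $d=10$ and $C_t$ is uniformly positive definite, then $f(t)-\Sigma(t)$ is the relative entropy of $\mathcal N(0,C_t)$ with respect to $e^{-Q}$. It is nonnegative, so $\theta(t)\ge\sigma(t)$. Degree ten therefore fails under the hypothesis of (iii). The matching upper bounds were proved in Sections C and D. ∎

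## F. Linear coarse-graining

**Proof of Theorem 3.** We first show that the marginal of $p_z$ on $\psi=\Pi_N\phi$ has the form required by Lemma 5, up to $o(1)$ in $L^1$.

Under $\gamma_z$, write $\phi=\mu+\chi$, where $\mu=\mathbb E[\phi\mid\psi]$ is linear in $\psi$ and $\chi$ is independent of $\psi$. Both have bounded covariance. Split $(|\phi|^2-Nq_z)/\sqrt N=X+Y$, where

$$
X=\frac{|\mu|^2-\mathbb E|\mu|^2}{\sqrt N},\qquad Y=\frac{2\mu\cdot\chi+|\chi|^2-\mathbb E|\chi|^2}{\sqrt N}.
$$

Diagonalize the covariance of $\chi$, with eigenvalues $c_i$. Evaluating the Gaussian integrals one coordinate at a time gives, for fixed $\zeta$,

$$
\log\mathbb E[e^{i\zeta Y}\mid\psi]=-\frac{\zeta^2}{N}\sum_i(c_i^2+2c_i\mu_i^2)+O\Big(\frac{N+|\mu|^2}{N^{3/2}}\Big).
$$

The sum divided by $N$ has variance $O(1/N)$. The right side is therefore $-\zeta^2V/2+o(1)$ in probability, where $V=V_N\ge0$ is deterministic and bounded. Averaging $e^{i\zeta(X+Y)}$ over $\zeta\sim\mathcal N(0,g_z/2)$ gives, by bounded convergence,

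$$
\mathbb E[e^{-U_z^2}\mid\psi]=(1+g_zV/2)^{-1/2}\exp\Big(-\frac{g_zX^2}{4+2g_zV}\Big)+o(1)\qquad\text{in }L^1(\gamma_z).
$$

Here $X$ is a centered quadratic form in $\psi$ with bounded variance, and $Z_z\ge c$. This is the required form.

The marginal Gaussians have covariances $\Pi_NC_z\Pi_N^\top$. Their generalized eigenvalues lie between the smallest and largest of the original $y_i$.

Suppose the corresponding $S$ stayed bounded along a subsequence. By (16), no test could then separate the two marginal Gaussians with vanishing error. By (17), a test with vanishing error for the two marginals of the $p_z$ would do exactly that. The hypothesis of the theorem therefore forces $S\to\infty$, and Lemma 5 excludes $\deg Q\le6$. ∎

## G. All three degrees occur

In this section $m_z$, $q_z$ and $\kappa_z$ denote limits. Any positive masses can be obtained by choosing the $r_z$. Lemma 1 gives $\int y\,d\nu=\kappa_Aq_B$ and $\int y^{-1}d\nu=\kappa_Bq_A$. Taking determinants gives

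$$
\int\log y\,d\nu=\int\log(\lambda+m_A)\,d\rho_A-\int\log(\lambda+m_B)\,d\rho_B .
$$

Thus (4) is explicit in the parameters of the model.

*Eight.* In the massive twin model these formulas give $\beta=0$.

*Ten.* Keep $\rho$ and $g$ equal for the two components, and set $m_A=m$, $m_B=m+\epsilon$. At $\epsilon=0$,

$$
\frac{d\beta}{d\epsilon}=\frac32\Big[\kappa\int\frac{d\rho}{(\lambda+m)^2}-q\Big]\ge\frac32\,q\,(\kappa q-1)>0 .
$$

So $\beta$ is small and nonzero for small $\epsilon\ne0$.

Both $\int y\,d\nu$ and $\int y^{-1}d\nu$ stay above $1+c$. Hence $\sigma=-\infty$ outside a bounded interval that does not depend on $\epsilon$. On that interval, the calculation behind (14) gives

$$
\frac{\theta''''}{24}=\frac J2+\frac{a_A+a_B}4+O(\beta)\ge c .
$$

Since $\sigma''''\le0$, the Hermite remainder formula yields $\theta-\sigma\ge ct^2(1-t)^2$ wherever $\sigma$ is finite. Theorem 2(ii) gives $d_*=10$.

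*Twelve.* Let $m_A>m_B+1$ and $g_B\le g_A$. For large $N$ we have $K_B+m_B<K_A+m_A$, so $C_B>C_A$. Thus $C_t$ is uniformly positive definite for every $t\ge0$, and $\sigma(t)\ge0$ there.

The law $\nu$ is supported in $(1,\infty)$, where $2\log y-y+1/y<0$. Also $a_B\le a_A$. Hence $\beta<0$ and $\theta(t)\to-\infty$ as $t\to+\infty$. Theorem 2(iii) gives $d_*=12$.
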